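\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{theo}[defi]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[defi]{Example}
\theoremstyle{remark}
\newtheorem{remark}[defi]{Remark}
\numberwithin{equation}{section}

\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\pp{\mathbb{P}}
\def\ee{\mathbb{E}}
\def\M{\mathfrak{M}}
\def\L{\mathfrak{L}}
\def\h{\mathfrak{h}}
\def\A{\mathcal{A}}
\def\tr{\mathrm{Tr}}
\def\id{\mathrm{Id}}
\def\e{\mathrm{e}}
\def\eps{\varepsilon}
\def\rhoinv{\rho^{\mathrm{inv}}}
\def\braket#1#2{\langle #1,#2\rangle}
\def\ketbra#1#2{|#1\rangle\langle#2|}
\def\pre{\noindent{\bf Proof:} }
\def\fin{\hfill$\Box$\medskip}

\title{A short proof of the limit theorems for\\
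homogeneous open quantum random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\noindent\bf Abstract.} We consider a translation-invariant open quantum
random walk on a lattice, with a finite-dimensional internal space and an
irreducible auxiliary map. Carbone and Pautrat showed that its position
process obeys a large deviation principle and a central limit theorem. We
give a short, self-contained proof of both results, with the same rate
function, mean and covariance. The proof does not use the Perron--Frobenius,
G\"artner--Ellis or Bryc theorems, nor martingales, and the period of the
auxiliary map plays no role in it.

\section{Introduction}

An open quantum random walk (OQRW), in the sense of Attal, Petruccione,
Sabot and Sinayskiy \cite{APSS}, is a walk whose transition probabilities
depend on an internal quantum state, which is itself updated at each step.
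When the walk is homogeneous, its steps can also be read as the outcomes of
a repeated measurement on the internal system. The long-time behaviour of
the position $X_p$ is then governed by an auxiliary map $\L$ acting on
internal states.

In \cite{CP}, Carbone and Pautrat prove that $(X_p)_p$ satisfies a large
deviation principle and a central limit theorem whenever the internal space
is finite-dimensional and $\L$ is irreducible. Both results are expressed
through the spectral radius $\lambda_u$ of a deformation $\L_u$ of $\L$. The
purpose of this paper is to prove these two theorems by elementary means,
for every initial state and every period.

The shortest route to the large deviation principle that we know of is that
of Hiai, Mosonyi and Ogawa \cite{HMO}. The Perron--Frobenius theorem for
positive maps \cite{EHK} makes $\lambda_u$ a simple eigenvalue, perturbation
theory makes it smooth in $u$, and the G\"artner--Ellis theorem concludes.
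This route is followed in \cite{CP}, in \cite{vHG}, and in the study of
reducible walks in \cite{CGM}. A second route, for stationary processes, is
the Ruelle--Lanford method of \cite{CJPS}. It avoids smoothness, at the cost
of a gluing construction for words, based on a decoupling property that
goes back to \cite{Feng}.

For the central limit theorem, the papers \cite{CP,vHG,CGM} use the spectral
decomposition of $\L_u$ for complex $u$ and Bryc's theorem \cite{Bryc}; the
periodic case then requires a separate argument. The earlier proof of Attal,
Guillotin-Plantard and Sabot \cite{AGS} combines a Poisson equation, the
martingale central limit theorem and the K\"ummerer--Maassen ergodic theorem.

Our main simplification concerns the large deviation lower bound. To bound
the probability that $X_p$ is close to $px$, one usually looks for a
parameter $u$ which makes the velocity $x$ typical. This is why smoothness of
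$\lambda_u$ is needed. We do not look for such a parameter. We follow the
expectation of a smoothed version of $\e^{-a|X_p-px|}$, and let the current
error $X_p-px$ dictate the value of $u$. Any value will do, because the rate
function is a supremum over $u$. The only input is a lower bound on the
moment generating function, uniform in the internal state, which follows
from the fact that the powers of $\L_u$ commute. The central limit theorem
comes from a similar two-sided bound for small real $u$.

Beyond linear algebra and basic probability, we use three textbook results:
Gelfand's formula for the spectral radius, the implicit function theorem, and
the continuity theorem for moment generating functions. The analyticity of
$\lambda_u$ away from the origin, which is an intermediate step in \cite{CP},
is neither needed nor proved here. Remarks \ref{rem_credit1} and
\ref{rem_credit2} give the origin of the ideas that we borrow.

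The paper is organized as follows. Section \ref{sec_oqrw} fixes the notation.
Section \ref{sec_irr} draws two estimates from irreducibility. Section
\ref{sec_main} contains the two limit theorems, and Section \ref{sec_ex}
illustrates the proofs on two examples.

\section{Homogeneous open quantum random walks}
\label{sec_oqrw}

We keep the notation of \cite{CP}. Throughout, $\h$ is a Hilbert space of
finite dimension $N$, and $V\subset\rr^d$ is a lattice generated by a set $S$
of steps. We are given operators $(L_s)_{s\in S}$ on $\h$ with
$\sum_s L_s^*L_s=\id$. The OQRW $\M$, acting on states on $\h\otimes\cc^V$,
and its auxiliary map $\L$, acting on states on $\h$, are
\[
\M(\rho)=\sum_{j\in V}\sum_{s\in S}
\big(L_s\otimes\ketbra{j+s}{j}\big)\,\rho\,\big(L_s^*\otimes\ketbra{j}{j+s}\big),
\qquad
\L(\sigma)=\sum_{s\in S}L_s\,\sigma\,L_s^* .
\]
The set $S$ is usually finite. We only assume that
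\begin{equation}\label{eq_moments}
\sum_{s\in S}\e^{a|s|}\,\|L_s\|^2<\infty\qquad\mbox{for all }a>0,
\end{equation}
which is exactly the condition for the maps $\L_u$ below to be defined for
all $u$.

For a path $\pi=(s_1,\ldots,s_p)\in S^p$, let $L_\pi=L_{s_p}\cdots L_{s_1}$,
with $L_\pi=\id$ if $p=0$. Fix an initial state
$\rho=\sum_{i\in V}\rho(i)\otimes\ketbra ii$. The position process has the law
\begin{equation}\label{eq_law}
\pp\big(X_0=i,\ X_k-X_{k-1}=s_k\mbox{ for }1\le k\le p\big)
=\tr\big(L_\pi\,\rho(i)\,L_\pi^*\big).
\end{equation}
We put $Z_p=X_p-X_0$. For a state $\sigma$ on $\h$, we write $\pp_\sigma$ and
$\ee_\sigma$ when $\rho=\sigma\otimes\ketbra00$. Two facts can be read off
\eqref{eq_law}. First, the law of $(Z_p)_p$ under $\pp$ is its law under
$\pp_\sigma$ for $\sigma=\sum_i\rho(i)$. Second, given $X_0=i$ and the first
$p$ steps $\pi$, the later steps have the law $\pp_{\rho_p}$, where $\rho_p$ is
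$L_\pi\rho(i)L_\pi^*$ divided by its trace. We call this the Markov property.

For $u\in\rr^d$, the deformed map $\L_u$ and its adjoint $\Phi_u$ are
\[
\L_u(\sigma)=\sum_{s\in S}\e^{\braket us}L_s\,\sigma\,L_s^*,
\qquad
\Phi_u(A)=\sum_{s\in S}\e^{\braket us}L_s^*\,A\,L_s .
\]
They are smooth in $u$ by \eqref{eq_moments}, and they preserve the order on
self-adjoint operators. We denote their common spectral radius by
$\lambda_u$, and write $\Phi=\Phi_0$, so that $\Phi(\id)=\id$. Summing
\eqref{eq_law} over paths gives
\begin{equation}\label{eq_mgf}
\ee_\sigma\big(\e^{\braket u{Z_p}}\big)=\tr\big(\sigma\,\Phi_u^p(\id)\big).
\end{equation}

For self-adjoint $A$, the operator $\Phi_u^p(A)$ lies between
$\pm\|A\|\,\Phi_u^p(\id)$. Taking real and imaginary parts, we get
$\|\Phi_u^p(\id)\|\le\|\Phi_u^p\|\le2\|\Phi_u^p(\id)\|$. Gelfand's formula
$\lambda_u=\lim_p\|\Phi_u^p\|^{1/p}=\inf_p\|\Phi_u^p\|^{1/p}$ therefore yields
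\begin{equation}\label{eq_gelfand}
\lambda_u=\lim_{p\to\infty}\|\Phi_u^p(\id)\|^{1/p},
\qquad
\lambda_u^p\le2\,\|\Phi_u^p(\id)\|.
\end{equation}
In particular $\lambda_0=1$. The $L_s$ have no common kernel, so
$\Phi_u(\id)\ge\theta\,\id$ for some $\theta>0$, and $\lambda_u\ge\theta$. We
can thus define
\[
c(u)=\log\lambda_u,
\qquad
I(x)=\sup_{u\in\rr^d}\big(\braket ux-c(u)\big)\in[0,+\infty].
\]

\section{Irreducibility: two estimates}
\label{sec_irr}

Of the equivalent definitions of irreducibility listed in \cite{CP}, we use
the following.

\begin{defi}
The map $\L$ is irreducible if no subspace of $\h$ other than $\{0\}$ and
$\h$ is invariant under all the $L_s$, $s\in S$.
\end{defi}

Let $\Psi_u=\sum_{k=0}^{N-1}\Phi_u^k$. If $\L$ is irreducible, then
\begin{equation}\label{eq_pos}
\braket{\phi}{\Psi_u(A)\,\phi}>0
\qquad\mbox{for all nonzero }A\ge0\mbox{ and all nonzero }\phi\in\h .
\end{equation}
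Indeed, the span of the vectors $L_\pi\phi$ with $\pi$ of length at most $k$
grows strictly with $k$ until it is invariant. It therefore equals $\h$ for
$k=N-1$. The left-hand side of \eqref{eq_pos} is a sum of the terms
$\|A^{1/2}L_\pi\phi\|^2$ over these paths, with positive weights, so it is
not zero.

The first estimate is all that the large deviation principle will need.

\begin{lemma}\label{lemma_global}
Assume that $\L$ is irreducible. For every $a>0$ there is $\delta>0$ such that
\[
\ee_\sigma\big(\e^{\braket u{Z_p}}\big)\ge\delta\,\lambda_u^p
\qquad\mbox{for all $|u|\le a$, all $p$ and all states $\sigma$.}
\]
\end{lemma}

\pre
By \eqref{eq_pos} and compactness, there are $\alpha,\beta>0$ such that
$\Psi_u(A)\ge\alpha\|A\|\,\id$ and $\Psi_u(\id)\le\beta\,\id$ for all
$|u|\le a$ and $A\ge0$. Since $\Psi_u$ commutes with $\Phi_u$,
\[
\alpha\,\|\Phi_u^p(\id)\|\,\id
\;\le\;\Psi_u\big(\Phi_u^p(\id)\big)
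\;=\;\Phi_u^p\big(\Psi_u(\id)\big)
\;\le\;\beta\,\Phi_u^p(\id).
\]
By \eqref{eq_mgf} and \eqref{eq_gelfand}, we can take $\delta=\alpha/(2\beta)$.
\fin

The second estimate serves for the central limit theorem. We denote by $\A$
the real vector space of self-adjoint operators on $\h$, and by $\A_0$ the
subspace of those with trace zero.

\begin{lemma}\label{lemma_local}
Assume that $\L$ is irreducible. On a neighbourhood of $0$, the map
$u\mapsto\lambda_u$ is smooth, and there is a smooth map $u\mapsto Y_u\in\A_0$
with $Y_0=0$ and $\Phi_u(\id+Y_u)=\lambda_u(\id+Y_u)$. Moreover,
\begin{equation}\label{eq_local}
\log\ee_\sigma\big(\e^{\braket u{Z_p}}\big)=p\,c(u)+O(|u|)
\qquad\mbox{as $u\to0$, uniformly in $p$ and $\sigma$.}
\end{equation}
\end{lemma}

\pre
The fixed points of $\Phi$ in $\A$ are the multiples of $\id$. Indeed,
subtracting its smallest eigenvalue from a fixed point gives a
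non-invertible $B\ge0$ with $\Psi_0(B)=NB$, and \eqref{eq_pos} forces $B=0$.

Consider the equation $\Phi_u(\id+Y)-\mu\,(\id+Y)=0$ in the unknown
$(\mu,Y)\in\rr\times\A_0$. At $u=0$ it has the solution $(1,0)$, where its
linearization is
\[
\rr\times\A_0\ni(t,A)\longmapsto\Phi(A)-A-t\,\id\in\A .
\]
If $(t,A)$ is in the kernel, then $\Phi^p(A)=A+pt\,\id$ stays bounded, so
$t=0$. Then $A$ is a fixed point with trace zero, so $A=0$. The two spaces
have the same dimension, hence the linearization is invertible. The implicit
function theorem gives a smooth solution $(\mu_u,Y_u)$ near $0$, with
$\mu_u>0$ and $\eps:=\|Y_u\|=O(|u|)$ smaller than $1$.

Now apply $\Phi_u^p$ to the inequalities
$\frac{\id+Y_u}{1+\eps}\le\id\le\frac{\id+Y_u}{1-\eps}$. This gives
\[
\frac{1-\eps}{1+\eps}\,\mu_u^p\,\id\;\le\;\Phi_u^p(\id)\;\le\;
\frac{1+\eps}{1-\eps}\,\mu_u^p\,\id .
\]
Thus $\mu_u=\lambda_u$ by \eqref{eq_gelfand}, and \eqref{eq_local} follows
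from \eqref{eq_mgf}.
\fin

\begin{remark}\label{rem_credit1}
Property \eqref{eq_pos} is a form of the characterization of irreducibility
in \cite{EHK}, and Lemma \ref{lemma_global} is an analogue, for generating
functions, of the decoupling bounds of \cite{Feng,CJPS}. Comparison with a
positive eigenvector is used in \cite{HMO,CP} to find the exponential growth
rate of \eqref{eq_mgf}. Here we also keep track of the constants, which tend
to $1$ as $u\to0$. The linearized equation in Lemma \ref{lemma_local} is the
Poisson equation of \cite{AGS}. Deducing a Gaussian limit from an estimate
like \eqref{eq_local} is the classical quasi-powers argument, see
\cite{Hwang}.
\end{remark}

\section{Central limit theorem and large deviations}
\label{sec_main}

We begin with the large deviation principle of \cite{CP}.

\begin{theo}\label{theo_ldp}
Assume that $\L$ is irreducible. Then the level sets $\{I\le\alpha\}$,
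$\alpha\in\rr$, are compact. For every initial state, every closed
$F\subset\rr^d$ and every open $G\subset\rr^d$,
\begin{align*}
\limsup_{p\to\infty}\frac1p\log\pp\Big(\frac{X_p-X_0}p\in F\Big)&\le-\inf_FI,\\
\liminf_{p\to\infty}\frac1p\log\pp\Big(\frac{X_p-X_0}p\in G\Big)&\ge-\inf_GI .
\end{align*}
\end{theo}

\pre
\emph{Upper bound.} This is the usual Chernoff argument. For $\alpha\in\rr$,
the open sets $H_u=\{y\,|\,\braket uy-c(u)>\alpha\}$ have union
$\{I>\alpha\}$. Those for which $\pm u$ is a vector of the canonical basis
already cover the complement of a compact box. Hence $\{I\le\alpha\}$ is
compact, and if $\alpha<\inf_FI$ then finitely many $H_u$ cover $F$. For each
of them, Markov's inequality, \eqref{eq_mgf} and \eqref{eq_gelfand} give
\[
\pp(Z_p/p\in H_u)\le\e^{-p\alpha}\,\lambda_u^{-p}\,\|\Phi_u^p(\id)\|
=\e^{-p\alpha+o(p)} .
\]
It remains to sum these bounds and let $\alpha$ increase to $\inf_FI$.
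\smallskip

\emph{Lower bound.} Fix $x\in G$ with $I(x)<\infty$, and $\eps>0$ such that
$G$ contains the ball of centre $x$ and radius $\eps$. Choose $a>I(x)/\eps$,
and let $\delta$ be given by Lemma \ref{lemma_global}. Put $W_p=Z_p-px$. By
that lemma and the definition of $I$,
\begin{equation}\label{eq_anyu}
\ee_\sigma\big(\e^{\braket u{W_n}}\big)\ge\delta\,\e^{-nI(x)}
\qquad\mbox{for all $|u|\le a$, all $n$ and all $\sigma$.}
\end{equation}

For $b>0$, let $f(z)=a\sqrt{b^2+|z|^2}$ and $u(z)=-az/\sqrt{b^2+|z|^2}$, so
that $|u(z)|\le a$. The concavity of the square root gives
\[
f(z)-f(z+w)\ge\braket{u(z)}{w}-\frac a{2b}\,|w|^2 .
\]
Since $\e^{y-t}\ge\e^y-t\,\e^y$, it follows that
\[
\ee_\sigma\big(\e^{f(z)-f(z+W_n)}\big)\ge
\ee_\sigma\big(\e^{\braket{u(z)}{W_n}}\big)
-\frac a{2b}\,\ee_\sigma\big(|W_n|^2\,\e^{a|W_n|}\big).
\]
Fix $n\ge1$. The last expectation is bounded uniformly in $\sigma$, by
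\eqref{eq_moments} and \eqref{eq_law}. In view of \eqref{eq_anyu}, we can
choose $b$ so large that
\[
\ee_\sigma\big(\e^{-f(z+W_n)}\big)\ge\frac\delta2\,\e^{-nI(x)}\,\e^{-f(z)}
\qquad\mbox{for all $z$ and all $\sigma$.}
\]
Taking $z=W_p$ and $\sigma=\rho_p$, the Markov property gives
\[
\ee\big(\e^{-f(W_{p+n})}\big)\ge\frac\delta2\,\e^{-nI(x)}\,
\ee\big(\e^{-f(W_p)}\big)
\qquad\mbox{for all $p$.}
\]
We iterate this from each of the times $0,\ldots,n-1$. As $f(z)\ge a|z|$, we
obtain
\[
\liminf_{p\to\infty}\frac1p\log\ee\big(\e^{-a|W_p|}\big)\ge
-I(x)+\frac1n\log\frac\delta2 .
\]
Neither $\delta$ nor the left-hand side depends on $n$, so the latter is at
least $-I(x)$. Finally,
\[
\ee\big(\e^{-a|W_p|}\big)\le\pp(Z_p/p\in G)+\e^{-a\eps p},
\]
and the last term is negligible because $a\eps>I(x)$. Hence
$\liminf_p\frac1p\log\pp(Z_p/p\in G)\ge-I(x)$, and we take the supremum over
$x$.
\fin

\begin{remark}
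If $\ee(\e^{\braket u{X_0}})$ is finite for all $u$, the same proof applies
to $X_p$ in place of $Z_p$. The only change is this extra factor in the upper
bound.
\end{remark}

\begin{remark}\label{rem_credit2}
Lower bounds that are uniform in the starting point, and concave test
functions, are classical tools for the large deviations of Markov chains and
mixing sequences \cite[Sections 6.3 and 6.4]{DZ}. There they are combined
with subadditivity and convex duality, as in the short proof of Cram\'er's
theorem in \cite{CerfPetit}. Letting the current error select the direction
$u$ is the idea behind Blackwell's approachability theorem \cite{Blackwell},
and is close in spirit to the control approach of \cite{DE}. We have not seen
it used as above, where the Legendre transform appears directly.
\end{remark}

We next identify the first two derivatives of $c$ at the origin, and recover
the formulas of \cite{CP}. Let $\lambda_u'$, $\lambda_u''$, $\L_u'$, $\L_u''$
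be the first and second derivatives at $t=0$ of $\lambda_{tu}$ and $\L_{tu}$.
Thus $\L'_u(\sigma)=\sum_s\braket us L_s\sigma L_s^*$ and
$\L''_u(\sigma)=\sum_s\braket us^2L_s\sigma L_s^*$. Let $m$ be the gradient
and $C$ the Hessian of $c$ at $0$, so that
\[
\braket um=\lambda_u',\qquad\braket u{Cu}=\lambda_u''-\lambda_u'^{\,2}.
\]

\begin{coro}\label{coro_derivatives}
Assume that $\L$ is irreducible. Then it has a unique invariant state
$\rhoinv$, and
\[
m=\sum_{s\in S}\tr(L_s\rhoinv L_s^*)\,s,
\qquad
\lambda_u''=\tr\big(\L_u''(\rhoinv)\big)+2\,\tr\big(\L_u'(\eta_u)\big),
\]
where $\eta_u$ is the only element of $\A_0$ with
$\eta_u-\L(\eta_u)=\L_u'(\rhoinv)-\lambda_u'\,\rhoinv$.
\end{coro}

\pre
For any state $\sigma$, a limit point of $\frac1p\sum_{k<p}\L^k(\sigma)$ is an
invariant state $\rhoinv$. The fixed points of $\L$ in $\A$ form a line, like
those of its adjoint $\Phi$. Hence $\rhoinv$ is unique, and
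$\eta\mapsto\eta-\L(\eta)$ is a bijection of $\A_0$.

Differentiate $\Phi_{tu}(\id+Y_{tu})=\lambda_{tu}(\id+Y_{tu})$ twice at $t=0$.
With primes denoting derivatives in $t$,
\begin{align*}
Y'-\Phi(Y')&=\Phi'(\id)-\lambda_u'\,\id,\\
Y''-\Phi(Y'')&=\Phi''(\id)-\lambda_u''\,\id+2\big(\Phi'(Y')-\lambda_u'Y'\big).
\end{align*}
Multiply by $\rhoinv$ and take traces; the left-hand sides vanish. The first
line gives $\lambda_u'=\tr(\L_u'(\rhoinv))$, which is the formula for $m$ and
shows that $\eta_u$ is well defined. The second gives
$\lambda_u''=\tr(\L_u''(\rhoinv))+2\,\tr\big((\eta_u-\L(\eta_u))\,Y'\big)$.
The last trace equals $\tr\big(\eta_u\,(Y'-\Phi(Y'))\big)$, which is
$\tr(\L_u'(\eta_u))$ by the first line.
\fin

\begin{coro}\label{coro_lln}
Assume that $\L$ is irreducible. For every $\eps>0$, the probability that
$|Z_p/p-m|\ge\eps$ decays exponentially in $p$, and $X_p/p\to m$ almost surely.
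\end{coro}

\pre
If $x\ne m$, taking $u=t(x-m)$ with $t>0$ small shows that $I(x)>0$. As the
level sets of $I$ are compact, its infimum on $\{|x-m|\ge\eps\}$ is positive.
Apply the upper bound of Theorem \ref{theo_ldp} and the Borel--Cantelli lemma.
\fin

We come to the central limit theorem of \cite{CP}. We use the following
continuity theorem (\cite{Curtiss}, combined with the Cram\'er--Wold device):
if $\xi_p$ and $\xi$ are random vectors in $\rr^d$ and
$\ee(\e^{\braket u{\xi_p}})\to\ee(\e^{\braket u\xi})<\infty$ for every
$u\in\rr^d$, then $\xi_p\to\xi$ in law.

\begin{theo}\label{theo_clt}
Assume that $\L$ is irreducible. For every initial state,
\[
\frac{X_p-p\,m}{\sqrt p}\underset{p\to\infty}{\longrightarrow}\mathcal N(0,C)
\qquad\mbox{in law.}
\]
\end{theo}

\pre
Fix $u\in\rr^d$. By \eqref{eq_local} and Taylor's formula,
\[
\log\ee\big(\e^{\braket u{Z_p-pm}/\sqrt p}\big)
=p\,c\Big(\frac u{\sqrt p}\Big)-\sqrt p\,\braket um+O\Big(\frac1{\sqrt p}\Big)
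\underset{p\to\infty}{\longrightarrow}\frac12\braket u{Cu}.
\]
The left-hand side is convex in $u$, so $C\ge0$. The continuity theorem gives
the result for $Z_p$, and $X_0/\sqrt p\to0$ almost surely.
\fin

\paragraph{Generalizations of Theorems \ref{theo_ldp} and \ref{theo_clt}}

The proofs never use the lattice structure. When $S$ is finite, they apply
unchanged to $\sum_{k\le p}\varphi(X_k-X_{k-1})$ for any
$\varphi:S\to\rr^\ell$, once $\e^{\braket us}$ is replaced by
$\e^{\braket u{\varphi(s)}}$. This covers the empirical measure of the steps.

Irreducibility enters Lemma \ref{lemma_local} only through the fact that the
fixed points of $\Phi$ in $\A$ form a line. This remains true if $\L$ merely
has a unique invariant state. Indeed, write a fixed point of $\L$ in $\A$ as
$\eta_+-\eta_-$ with $\eta_\pm\ge0$. Along a common subsequence, the Ces\`aro
means of $\L^k(\eta_\pm)$ converge to positive fixed points, that is, to
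multiples of $\rhoinv$. So the fixed points of $\L$ form a line, and so do
those of $\Phi$. The upper bound in Theorem \ref{theo_ldp} does not use
irreducibility at all. Corollaries \ref{coro_derivatives} and \ref{coro_lln}
and Theorem \ref{theo_clt} therefore hold under this weaker assumption, which
is that of the main theorem of \cite{AGS}.

\section{Examples}
\label{sec_ex}

In both examples $V=\zz$, $S=\{-1,+1\}$ and $\h=\cc^2$.

\begin{example}
The following walk, taken from \cite{CP}, has an irreducible auxiliary map of
period two:
\[
L_+=\begin{pmatrix}0&\sqrt3/2\\1/\sqrt2&0\end{pmatrix},\qquad
L_-=\begin{pmatrix}0&1/2\\1/\sqrt2&0\end{pmatrix}.
\]
With $g=(\e^u+\e^{-u})/2$ and $h=(3\e^u+\e^{-u})/4$, the map $\Phi_u$ sends
$\mathrm{diag}(y_1,y_2)$ to $\mathrm{diag}(gy_2,hy_1)$. Hence
$\lambda_u=\sqrt{gh}$, $m=1/4$ and $C=7/8$. The operator
$\lambda_u^{-p}\Phi_u^p(\id)$ alternates between $\id$ and
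$\mathrm{diag}(\sqrt{g/h},\sqrt{h/g})$. It has no limit for $u\neq0$, but it
obeys the bounds of Section \ref{sec_irr}, which are all we need. Note also
that $I(1)=\frac12\log\frac83$ is finite, although no $u$ achieves the
supremum. Such boundary points require no special treatment in our proof.
\end{example}

\begin{example}
Let $L_+=\mathrm{diag}(1,0)$ and $L_-=\mathrm{diag}(0,1)$, so that $\L$ is
reducible. Then $c(u)=|u|$ and $I$ vanishes on $[-1,1]$. However $Z_p=\pm p$
almost surely, so the lower bound of Theorem \ref{theo_ldp} fails. The
inequality of Lemma \ref{lemma_global} does hold for $\sigma=\frac12\id$, with
$\delta=\frac12$, but not for the states reached after one step. It is
therefore the uniformity in $\sigma$ that takes the place of the smoothness
of $c$.
\end{example}

\end{document}
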